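\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Empty}[Thm]{}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathbf}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\wc}{w_{\mathrm c}}
\newcommand{\Oreg}{\mathscr O_{\mathrm{reg}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IC}{IC}

\title[Cuspidal character sheaves in type $E_7$]{On the scalars attached to the cuspidal character sheaves of type $E_7$ in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of $2$. By a theorem of Shoji, the characteristic functions of the two cuspidal character sheaves in type $E_7$ are proportional to almost characters of $E_7(q)$. Hetz proved that, for a natural normalisation, both scalars are equal to $1$. We give a short proof of this result by averaging the almost characters over the Bruhat cell of a Coxeter element. It uses neither the generalised Springer correspondence nor Lusztig's algorithm for Green functions, and no character table has to be consulted.
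\end{abstract}

\maketitle

\section{Introduction}

Let $\mf G$ be a connected reductive group defined over $\mathbb F_q$. Lusztig's theory attaches to the finite group $\mf G(q)$ two orthonormal bases of class functions: the almost characters, and the characteristic functions of character sheaves. When $\mf G$ has connected centre, Shoji \cite{Sh} proved that these bases agree up to scalars. To obtain character values from his theorem one needs to know the scalars, and the essential case is that of cuspidal character sheaves.

In type $E_7$ and characteristic $2$ there are two cuspidal character sheaves, and their scalars were determined by Hetz \cite[Proposition~5.2]{HE7}. He first shows that the two scalars are equal to a common sign, using the character fields of the cuspidal unipotent characters and the reality of a regular unipotent element $u_0$. He then evaluates at $u_0$ a formula which involves all principal series unipotent characters and all irreducible characters of the Hecke algebra. This requires control of every unipotent almost character at $u_0$. It is obtained from the explicit generalised Springer correspondence, together with a separate study of a character sheaf induced from a Levi subgroup of type $D_4$. The same pointwise formula is used for $E_6$ in \cite{HE6}, and it is the main tool of the later work \cite{HE8}. For $E_7$ in odd characteristic, see Geck \cite{Gcomp}.

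In this paper we take just the almost character in question and sum it over the Bruhat cell $B\wc B$ of a Coxeter element $\wc$. On the one hand, the function vanishes on non-unipotent elements, and the cell contains exactly $|B|$ unipotent elements, all conjugate to $u_0$. On the other hand, the sum is given by two character values of the Hecke algebra. Comparing the two expressions yields the scalar. No other almost character appears, and there is no preliminary reduction to a sign. From the theory of character sheaves we quote only Theorem~\ref{Shoji}, which serves to define the scalars, here as in \cite{HE7}.

The idea of using the Hecke algebra at a Coxeter element for this problem is taken from \cite{HE6}, \cite{HE7}. Our two lemmas also have well-known antecedents. Lemma~\ref{orbit} is a form, over $\mathbb F_q$, of the unipotent case of Steinberg's cross-section theorem \cite{St}, \cite{HL}; Geck \cite{Gcomp} uses that theorem to select class representatives. Lusztig extended the single-orbit property to other elliptic elements \cite{LuEll}, and applied it in \cite[2.4, 3.6]{LuCl} to compute multiplicities of cuspidal character sheaves in types $F_4$ and $E_8$. That computation is a sheaf-theoretic relative of our average. The values in Lemma~\ref{trace} are known \cite[(2.4)]{GCox}, and we derive them by an argument of Springer, see \cite[\S9.2]{GP}. We prove both lemmas directly, so none of these results is assumed.

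\begin{Empty}\label{Not} \textbf{Notation.}
Throughout, $q=2^f$ with $f\geqslant1$, and $\mf G$ is the simple adjoint group of type $E_7$ over $k=\overline{\mathbb F}_2$, with Frobenius map $F$ for a (necessarily split) $\mathbb F_q$-structure. Let $\mf B=\mf T\mf U$ and $\mf B^-=\mf T\mf U^-$ be opposite $F$-stable Borel subgroups. We write $\Phi\supseteq\Phi^+$ for the roots and the positive roots, $\alpha_1,\ldots,\alpha_7$ for the simple roots in Bourbaki's numbering, and $\mf U_\alpha$ for the root subgroups. The groups of $F$-fixed points are denoted by $G$, $B$, $T$, $U$, $U^-$, $U_\alpha$.

The Weyl group $\mf W$ has simple reflections $s_1,\ldots,s_7$, and its longest element is $w_0=-1$, of length $63$. For each $w\in\mf W$ we choose a representative $\dot w\in N_{\mf G}(\mf T)^F$. Fix isomorphisms $u_i\colon k^+\to\mf U_{\alpha_i}$ defined over $\mathbb F_q$, and put
\[\wc:=s_1s_2\cdots s_7\in\mf W,\qquad u_0:=u_1(1)u_2(1)\cdots u_7(1)\in U.\]
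Any product of non-trivial elements, one from each simple root subgroup, is regular unipotent and lies in only one Borel subgroup \cite[5.1.3]{C}. In particular, $u_0$ belongs to the regular unipotent class $\Oreg$.

Class functions take values in $\Ql$, with $\ell$ an odd prime. Their scalar product $\langle\;,\;\rangle$ is formed using an automorphism $a\mapsto\overline a$ of $\Ql$ which inverts the roots of unity. We fix $\sqrt2\in\Ql$ and set $q^{1/2}:=(\sqrt2)^f$.
\end{Empty}

\section{Almost characters and cuspidal character sheaves}

We recall the objects which enter the statement. All labels are those of \cite[3.6, 5.1]{HE7}.

\begin{Empty}\label{family}
For $b\in\{11,12\}$, let $\phi_{512,b}\in\Irr(\mf W)$ be the character of degree $512$ whose first occurrence in the symmetric powers of the reflection representation is in degree $b$. Let $\rho_{512,b}$ be the corresponding principal series character of $G$ (see \ref{Hecke}). These two characters form a family together with the cuspidal unipotent characters $E_7[\zeta]$ and $E_7[-\zeta]$, where $\zeta$ is a primitive fourth root of unity.

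Let $x_1$, $x_2$ be the parameters of $E_7[\zeta]$, $E_7[-\zeta]$ in Lusztig's classification \cite[Chapter~4]{LuB}. By definition, the associated almost characters are
\begin{equation}\label{Rx}
\begin{split}
R_{x_1}&=\tfrac12\bigl(\rho_{512,11}-\rho_{512,12}-E_7[\zeta]+E_7[-\zeta]\bigr),\\
R_{x_2}&=\tfrac12\bigl(\rho_{512,11}-\rho_{512,12}+E_7[\zeta]-E_7[-\zeta]\bigr).
\end{split}
\end{equation}
\end{Empty}

\begin{Empty}\label{sheaves}
The same parameters label the two cuspidal character sheaves $A_1$, $A_2$ on $\mf G$, see \cite[Proposition~20.3]{LuCS}. Both are $F$-stable, and
\[A_i=\IC(\overline{\Oreg},\mathscr E_i)[\dim\Oreg].\]
Here $\mathscr E_1$, $\mathscr E_2$ are the local systems of rank one given by the two faithful characters of $C_{\mf G}(u_0)/C_{\mf G}^\circ(u_0)\cong\mathbb Z/4\mathbb Z$. Let $\varphi_{A_i}\colon F^\ast A_i\xrightarrow{\sim}A_i$ be the isomorphism which acts as $q^{7/2}$ on the stalk of $\mathscr E_i$ at $u_0$, and let $\chi_i:=\chi_{A_i,\varphi_{A_i}}$ be the resulting characteristic function. As $\dim\Oreg=126$ is even, this normalisation means that
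\begin{equation}\label{norm}
\chi_i(u_0)=q^{7/2}\qquad(i=1,2).
\end{equation}
\end{Empty}

\begin{Thm}[Lusztig {\cite[\S25]{LuCS}, \cite{LuCl}}; Shoji {\cite[II, Theorems~3.2, 4.1]{Sh}}]\label{Shoji}
For $i=1,2$, the following hold.
\begin{enumerate}
\item[(a)] The function $\chi_i$ vanishes outside $\Oreg^F$, and $\langle\chi_i,\chi_i\rangle=1$.
\item[(b)] There is a scalar $\xi_i\in\Ql$ such that $R_{x_i}=\xi_i\chi_i$.
\end{enumerate}
\end{Thm}

By \eqref{Rx}, $R_{x_i}$ also has norm $1$. Hence $\xi_i\overline{\xi_i}=1$.

\section{The Hecke algebra}

\begin{Empty}\label{Hecke}
The facts in this paragraph are standard; see \cite[\S11D]{CR} and \cite[\S\S8.1, 8.4, 9.3]{GP}. Let $\mathcal H$ be the generic Hecke algebra of $\mf W$ over $\mathbb Q[v,v^{-1}]$. It has a basis $(T_w)_{w\in\mf W}$, with $(T_{s_i}-v^2)(T_{s_i}+1)=0$, and $T_wT_{w'}=T_{ww'}$ whenever the lengths add. Over $\mathbb Q(v)$ it is split semisimple. Its irreducible characters $\phi_v$ are indexed by the $\phi\in\Irr(\mf W)$, in such a way that $\phi_v(T_w)\in\mathbb Q[v,v^{-1}]$ takes the value $\phi(w)$ at $v=1$.

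Let $e:=|B|^{-1}\sum_{g\in B}g$. The specialisation of $\mathcal H$ at $v=q^{1/2}$ is the algebra $e\,\Ql[G]\,e$, with $T_w$ corresponding to $|B|^{-1}\sum_{g\in BwB}g$. The principal series character $\rho_\phi$ is the irreducible character of $G$ whose restriction to this algebra is the specialisation of $\phi_v$. All irreducible characters not of the form $\rho_\phi$, in particular the cuspidal ones, restrict to zero. Thus, for $\rho\in\Irr(G)$ and $w\in\mf W$,
\begin{equation}\label{average}
\frac1{|B|}\sum_{g\in BwB}\rho(g)=
\begin{cases}
\phi_v(T_w)\big|_{v=q^{1/2}}&\text{if }\rho=\rho_\phi,\\
0&\text{if $\rho$ is cuspidal}.
\end{cases}
\end{equation}
\end{Empty}

\begin{Lm}\label{trace}
Let $\phi=\phi_{512,b}$ with $b\in\{11,12\}$, and put $m_b:=\phi(\wc)\in\mathbb Z$. Then
\[\phi_v(T_{\wc})=m_bv^7\qquad\text{and}\qquad m_b\equiv(-1)^{b+1}\pmod 3.\]
\end{Lm}

\begin{proof}
The $63$ reflections form one conjugacy class, so $63\,\phi(s_i)/512$ is an integer. They do not act by scalars, since they generate $\mf W$. Thus $|\phi(s_i)|<512$, which forces $\phi(s_i)=0$. In a representation affording $\phi_v$, the eigenvalues $v^2$ and $-1$ of $T_{s_i}$ therefore both have multiplicity $256$. It follows that $v^{-7}T_{\wc}$ acts by a matrix $M$ of determinant $1$.

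The Coxeter number is $18$ and all exponents are odd, so $\wc^9=-1=w_0$. As $63=9\cdot7$, we get $T_{\wc}^9=T_{w_0}$. This element is central, because $w_0$ is central and so $T_{s_i}T_{w_0}=T_{s_i}T_{s_iw_0}T_{s_i}=T_{w_0}T_{s_i}$. Hence $M^9$ is a scalar matrix of determinant $1$, and $M$ has finite order. Its trace is then a Laurent polynomial in $v$ which is algebraic over $\mathbb Q$, that is, a constant. Setting $v=1$ shows that the constant is $m_b$.

Finally, $\wc=w_0\wc^{10}$, where $\wc^{10}$ has order $9$ and $w_0$ acts on the $b$th symmetric power as $(-1)^b$. Therefore $m_b=(-1)^b\phi(\wc^{10})\equiv(-1)^b\,512\equiv(-1)^{b+1}\pmod3$.
\end{proof}

\section{The scalars \texorpdfstring{$\xi_1$ and $\xi_2$}{xi1 and xi2}}

\begin{Prop}[Hetz {\cite[Proposition~5.2]{HE7}}]\label{main}
For every power $q$ of $2$, and with the normalisation of \ref{sheaves}, we have
\[R_{x_i}=\chi_{A_i,\varphi_{A_i}}\qquad(i=1,2).\]
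That is, $\xi_1=\xi_2=1$.
\end{Prop}

We prove this in \ref{proofmain}, after describing the unipotent elements of the Coxeter cell.

\begin{Lm}\label{orbit}
The unipotent elements of $B\wc B$ form a single orbit, of size $|B|$, under conjugation by $B$. They are conjugate to $u_0$ in $G$.
\end{Lm}

\begin{proof}
Put $Y_i:=U_{-\alpha_i}\setminus\{1\}$ and $Y:=Y_1Y_2\cdots Y_7$. We first recall why
\begin{equation}\label{Y}
U^-\cap B\wc B=Y
\end{equation}
(compare \cite[\S2]{LuCox}). The rank one Bruhat decomposition gives $Bs_iB=D_iB$, where $D_i:=Y_i\cup\{\dot s_i\}$. Hence
\[B\wc B=(Bs_1B)\cdots(Bs_7B)=D_1\cdots D_7B\supseteq Y.\]
Let $g\in d_1\cdots d_7B$ with $d_i\in D_i$, and move all the factors $d_i=\dot s_i$ to the right. A factor in $Y_j$ is thereby conjugated by reflections $s_i$ with $i<j$. These do not change the coefficient of $\alpha_j$ in a root, so the factor stays in $U^-$. Thus $g\in U^-\dot wB$, where $w$ is the product of those $s_i$ for which $d_i=\dot s_i$. The double cosets $U^-\dot wB$ are pairwise disjoint. So if $g\in U^-$, then $w=1$, no factor $\dot s_i$ occurs, and $g\in YB\cap U^-=Y$. This proves \eqref{Y}.

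Now let $u\in B\wc B$ be unipotent. Then $u$ lies in a conjugate of the Sylow $2$-subgroup $U$. By the Bruhat decomposition, after conjugating by an element of $B$ we may assume that $u\in\dot wU\dot w^{-1}$ for some $w\in\mf W$. This group is the product of the $U_\alpha$ with $\alpha\in w(\Phi^+)$, in any fixed order and with uniqueness of expression \cite[8.2.1]{Spr}; this applies in particular to $U^-$. Order the roots so that $-\alpha_1,\ldots,-\alpha_7$ come first, then the other negative roots, then the positive ones. Accordingly, write $u=u^-u^+$ with $u^-\in U^-$ and $u^+\in U$. Then $u^-\in Y$ by \eqref{Y}. Uniqueness of expression in $U^-$ now shows that $-\alpha_i\in w(\Phi^+)$ for all $i$. Hence $w=w_0$ and $u=u^-\in Y$.

Since $\mf G$ is adjoint, $t\mapsto(\alpha_1(t),\ldots,\alpha_7(t))$ is a bijection $T\to(\mathbb F_q^\times)^7$, so $T$ acts simply transitively on $Y$ by conjugation. The unipotent elements of $B\wc B$ therefore form one $B$-orbit. An element $y\in Y$ lies in no Borel subgroup other than $\mf B^-$, so its stabiliser in $B$ is contained in $B\cap\mf B^-=T$ and is thus trivial. Finally, $\dot w_0u_0\dot w_0^{-1}\in Y$ because $w_0=-1$.
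\end{proof}

\begin{Empty}\label{proofmain}
\emph{Proof of Proposition~\ref{main}.} Let $i\in\{1,2\}$. By Theorem~\ref{Shoji}, $R_{x_i}$ vanishes on non-unipotent elements. So Lemma~\ref{orbit} and \eqref{norm} give
\[\frac1{|B|}\sum_{g\in B\wc B}R_{x_i}(g)=R_{x_i}(u_0)=\xi_i\,q^{7/2}.\]
By \eqref{Rx}, \eqref{average} and Lemma~\ref{trace}, the left side also equals $\frac12(m_{11}-m_{12})\,q^{7/2}$. Hence
\[2\xi_i=m_{11}-m_{12}\equiv2\pmod3.\]
In particular $\xi_i$ is rational, so $\xi_i\overline{\xi_i}=1$ means that $\xi_i=\pm1$. The congruence leaves only $\xi_i=1$.\qed
\end{Empty}

\begin{Rem}
The argument in \cite[5.9]{HE7} ends with the identity
\[|O_{u_0}\cap B\wc B|\cdot|C_G(u_0)|/|B|=q^7(1+2\xi+\delta).\]
Here $O_{u_0}$ is the $G$-class of $u_0$, $\xi=\xi_1=\xi_2$, and $\delta$ is a sign coming from the Levi subgroup of type $D_4$. By Lemma~\ref{orbit}, the left side is $|C_G(u_0)|=4q^7$. This agrees with Proposition~\ref{main}, and it shows that $\delta=1$ as well.
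\end{Rem}

\begin{Empty}
The character values listed in \cite[5.11]{HE7} can now be recovered, again without the generalised Springer correspondence. For $0\leqslant j\leqslant3$, let $u^{(j)}\in\Oreg^F$ be obtained by twisting $u_0$ with the image of $u_0^j$ in its component group. In the conventions of \cite[5.1]{HE7}, we have $\chi_1(u^{(j)})=\zeta^jq^{7/2}$ and $\chi_2(u^{(j)})=(-\zeta)^jq^{7/2}$.

The two remaining almost characters of the family are
\[\frac1{|\mf W|}\sum_{w\in\mf W}\phi_{512,b}(w)R_w=\tfrac12\bigl(\rho_{512,11}+\rho_{512,12}\bigr)+\tfrac12(-1)^b\bigl(E_7[\zeta]+E_7[-\zeta]\bigr)\]
for $b=11,12$. They vanish on $\Oreg^F$, since each Deligne--Lusztig character $R_w$ takes the value $1$ there \cite[Theorem~9.16]{DL}. Together with \eqref{Rx} and Proposition~\ref{main}, this gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
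\hline
& $u^{(0)}=u_0$ & $u^{(1)}$ & $u^{(2)}$ & $u^{(3)}$\\
\hline
$\rho_{512,11}$ & $q^{7/2}$ & $0$ & $-q^{7/2}$ & $0$\\
\hline
$\rho_{512,12}$ & $-q^{7/2}$ & $0$ & $q^{7/2}$ & $0$\\
\hline
$E_7[\zeta]$ & $0$ & $-\zeta q^{7/2}$ & $0$ & $\zeta q^{7/2}$\\
\hline
$E_7[-\zeta]$ & $0$ & $\zeta q^{7/2}$ & $0$ & $-\zeta q^{7/2}$\\
\hline
\end{tabular}
\end{center}
\end{Empty}

\end{document}
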